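\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title{Nef classes on blown-up K3 surfaces and Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,H)$ be a very general primitively polarized K3 or abelian surface, blown up at any number of very general points. We prove that $H-\sum m_iE_i$, with arbitrary integers $m_i\ge 0$, is nef if and only if its square is nonnegative. For real multiplicities on K3 surfaces we prove the same up to an error independent of the degree, and in odd genus we find round parts of the nef cone. We also compute the Seshadri constants of all K3 surfaces of Picard rank one and degree $14$ or $24$, confirming the values suggested by Galati and Knutsen.
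\end{abstract}
\maketitle

\section{Introduction}
Seshadri constants, introduced by Demailly \cite{Demailly}, record where a ray leaves the nef cone of a blowup. For very general points one expects that this usually happens when the self-intersection reaches zero. For many points of equal multiplicity this is the content of the conjectures of Nagata and Nagata--Biran, recently proved by OpenAI \cite{OAI1,OAI2}, see also \cite{Bruce,Ito,Tevelev}. On a K3 surface of degree $d\ge4$ and Picard rank one, the resulting explicit bounds apply to $r\ge d$ points. Much less is known for few points or unequal multiplicities. Baltes \cite{Baltes} related the Seshadri constants of K3 surfaces to cones of Hilbert schemes, and his paper is our starting point.

We treat any number of points with unequal multiplicities. The paper is organized as follows:
\begin{itemize}
\item In Section \ref{sec:def} we collect definitions and three degeneration lemmas.
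\item In Section \ref{sec:ruled} we construct nef classes of square zero on elliptic ruled surfaces. In Section \ref{sec:cones} we assemble them into nef classes on abelian and K3 surfaces.
\item In Section \ref{sec:examples} we give examples and settle two cases left open by Galati--Knutsen.
\item In Section \ref{sec:bounds} we bound the Seshadri constant of every K3 surface of Picard rank one.
\end{itemize}
We work over $\CC$ and use two notations throughout. Let $L$ be an $\RR$-divisor on a smooth projective surface $X$.
\begin{itemize}
\item For $m=(m_1,\dots,m_r)\in\RR^r_{\ge0}$ we put $|m|^2=\sum m_i^2$ and
\[
L(m)=L-\sum m_iE_i
\]
on the blowup of $X$ at $r$ very general points. Thus $L(m)^2=L^2-|m|^2$.
\item For $L$ ample, the global Seshadri constant is
\[
\varepsilon(L)=\inf_{x\in\Gamma\subset X}\frac{L.\Gamma}{\mult_x\Gamma},
\]
where the infimum runs over all points and all irreducible curves through them.
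\end{itemize}
Polarizations are always primitive. Our main result is a numerical criterion with no restriction on the degree, the number of points or the size of the multiplicities.

\begin{theorem}\label{thm:main}
Let $(X,H)$ be a very general polarized K3 or abelian surface of degree $d=H^2$, and let $m_1,\dots,m_r\ge0$ be integers. Then
\[
H-\sum m_iE_i\ \text{ is nef}\quad\Longleftrightarrow\quad \sum m_i^2\le d.
\]
\end{theorem}

Criteria of this shape go back to K\"uchle \cite{Kuechle} and Xu \cite{Xu}, for points of multiplicity one. For equal $m_i$ the theorem follows from the bounds of Steffens \cite{Steffens} and Szemberg \cite{Szemberg}. Its symplectic counterpart is the theorem of Entov--Verbitsky \cite{EV} that ball packings of these manifolds are unobstructed. Their argument uses non-projective complex structures, so it does not control curves on polarized surfaces.

For real multiplicities we prove the following.

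\begin{theorem}\label{thm:real}
Let $(X,H)$ be as above and let $m\in\RR^r_{\ge0}$ satisfy $|m|^2\le d$. Then $H(m)$ is nef in each of the following cases.
\begin{enumerate}
\item $X$ is a K3 surface and $d-|m|^2\ge\lceil r/4\rceil+4$.
\item $X$ is a K3 surface, $4\mid d$, all $m_i\ge2$, and after discarding at most two entries the $m_i$ come in equal pairs.
\item $X$ is abelian, all $m_i\ge1$, and the $m_i$ come in equal pairs.
\end{enumerate}
\end{theorem}

Parts (2) and (3) include classes of square zero, and give round parts of the nef cone already for two points on a K3 surface. The closest earlier result for few points is due to Rollenske \cite{Rollenske}: a very general K3 surface of degree two has Seshadri constant $\sqrt2$ at a very general point.

Our last result concerns arbitrary points and needs no generality assumption.

\begin{theorem}\label{thm:global}
Let $X$ be any K3 surface with $\Pic X=\ZZ H$, where $H$ is ample of degree $d$.
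\begin{enumerate}
\item If $d=14$ then $\varepsilon(H)=7/2$, and if $d=24$ then $\varepsilon(H)=24/5$.
\item In every degree, $\varepsilon(H)\ge\sqrt d-\frac16-3d^{-1/4}$.
\end{enumerate}
\end{theorem}

The values in (1) were suggested by Galati--Knutsen \cite{GK}. For large $d$, the lower bound of Baltes \cite{Baltes} lies about $1/2$ below $\sqrt d$, and that of Knutsen \cite{Knutsen} lies up to about $1$ below.

We do not determine the whole nef cone, nor $\varepsilon(H)$ in the remaining degrees. These problems are stated in Section \ref{sec:questions}.

Several ingredients come from earlier work. The degeneration to the normal cone is used as in Biran \cite{Biran}. The involution on the Atiyah ruled surface appears in the work of Treibich--Verdier \cite{TV}, and Cascini--Panov \cite{CP} used such quotients to find negative curves on blown-up elliptic ruled surfaces. Degenerating theta functions to the monomials of a triangle with adjustable apex is the key idea of \cite{OAI1}, as explained in \cite{Tevelev}. Distributing monomials among several points goes back to Dumnicki \cite{Dumnicki}.

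\section{Definitions and degeneration lemmas}\label{sec:def}
We use two standard facts without comment. An $\RR$-divisor that is nef on one fiber of a projective family over an irreducible base is nef on the very general fiber \cite[Prop.\ 1.4.14]{Laz}. If $L(m)$ is nef and $0\le m_i'\le m_i$, then $L(m')$ is nef, because nefness on surfaces is preserved by blowing down and by convex combinations.

For an elliptic curve $E$ and $\eta\in\Pic^0E$ let $S_\eta=\PP(\oO\oplus\eta)$. Denote by $f$ a fiber and by $C$ a section with $C^2=0$.

\begin{definition}
Let $J>0$ and $b\in\RR^s_{\ge0}$. The pair $(J;b)$ is \emph{admissible} if
\[
f+JC-\sum b_iE_i
\]
is nef on the blowup of $S_\eta$, for very general $E$, $\eta$ and points. This class has square $2J-|b|^2$. A vector $b$ with positive entries is a \emph{block} if $(|b|^2/2;b)$ is admissible.
\end{definition}

\subsection*{A criterion for nefness}
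Given a line bundle $L$ and distinct points $x_i$, a \emph{section of type $(k,\mu)$} is a nonzero section of $L^k$ with multiplicity at least $\mu_i$ at each $x_i$.

\begin{lemma}\label{lem:criterion}
Consider a smooth family of surfaces with an ample line bundle $L$ over a connected manifold. Let $m_i>0$ and $|m|^2=L^2$. Suppose that for all integers $k\ge1$ and $\mu_i>km_i$, some member with some choice of points has no section of type $(k,\mu)$. Then $L(m)$ is nef on the very general member.

For polarized K3 surfaces of degree $d$, it suffices to find for each $(k,\mu)$ any K3 surface with a primitive line bundle $H$ and distinct points such that $H^2=d$, $h^2(H)=0$ and there is no section of type $(k,\mu)$.
\end{lemma}
\begin{proof}
By semicontinuity, the very general member with very general points has no section of any of these types. Suppose that $D=L(m)$ satisfies $D.\Gamma<0$ for a curve $\Gamma$. For small $t>0$ the class $D-t\Gamma$ has positive square and positive degree with respect to $L$. So it is big, and hence $D$ is big. Then $L(m')$ is big for some rational $m_i'>m_i$. A multiple of this class is effective, a contradiction.

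A K3 pair as in the second statement deforms to one with Picard group $\ZZ H$. There $H$ is effective by Riemann--Roch, hence ample. We conclude by semicontinuity and the irreducibility of the moduli space of polarized K3 surfaces \cite[Ch.\ 6]{Huybrechts}.
\end{proof}

Since sections can be raised to powers, it is enough to check the hypothesis for sufficiently divisible $k$.

\subsection*{The normal cone}
Let $C\subset V$ be a smooth curve on a smooth projective surface. Let $P$ be the projective completion of its normal bundle, with zero section $C_0$, section at infinity $C_\infty$ and fiber $f$. Then $C_0\equiv C_\infty+(C^2)f$.

\begin{lemma}\label{lem:cone}
Let $D$ be a nef $\RR$-divisor on $V$ and let $J\ge0$. Suppose that
\[
(D.C)f+JC_0-\sum b_iE_i
\]
is nef on the blowup of $P$ at some distinct points outside $C_\infty$. Then $(D+JC)(b)$ is nef.
\end{lemma}
\begin{proof}
Blow up $C\times\{0\}$ in $V\times\mathbb A^1$. The central fiber is $V\cup P$, where $C$ is glued to $C_\infty$. The divisor $\mathrm{pr}_V^*(D+JC)-JP$ restricts to $D$ on $V$ and to $(D.C)f+JC_0$ on $P$. After an \'etale base change the given points extend to disjoint sections. Blow them up and subtract $b_i$ times the exceptional divisors. The result is nef on the central fiber, hence on the very general one.
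\end{proof}

\subsection*{Limits of theta series}
Write $\ee(z)=\exp(2\pi iz)$. Let $U\subset\ZZ^2$ be a finite union of cosets of a subgroup $\Lambda_0\subset\ZZ^2$. Fix functions $c\colon U\to\CC^*$ and $\varphi_1,\dots,\varphi_s\colon U\to\RR$ such that
\[
\Psi(u)=\min\{\varphi_j(u+\lambda)\mid 1\le j\le s,\ \lambda\in\Lambda_0\}
\]
exists for all $u\in U$. Assume that for some $t_0$ all series $\sum_u c(u)e^{-t_0\varphi_j(u)}\ee(u\cdot z)$ converge absolutely and locally uniformly on $\CC^2$.

\begin{lemma}\label{lem:limit}
For all large $t$ let $\gamma_t\colon U\to\CC$ be nonzero and $\Lambda_0$-periodic. After rescaling each $\gamma_t$ and passing to a sequence $t\to\infty$, there is a periodic $\beta$ such that for all $j$
\[
\sum_{u\in U}\gamma_t(u)c(u)e^{-t\varphi_j(u)}\ee(u\cdot z)\ \longrightarrow\sum_{\varphi_j(u)=\Psi(u)}\beta(u)c(u)\ee(u\cdot z)
\]
locally uniformly. At least one of these limits is nonzero.
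\end{lemma}
\begin{proof}
The function $\beta_t=\gamma_te^{-t\Psi}$ is periodic. Rescale so that $\max|\beta_t|=1$, and pass to a sequence with $\beta_t\to\beta\ne0$. The coefficients of the $j$-th series are $\beta_t\,c\,e^{-t(\varphi_j-\Psi)}$. As $\varphi_j\ge\Psi$ and $\Psi$ is bounded, dominated convergence gives the limits. A coset on which $\beta\neq0$ contains some $u$ with $\varphi_j(u)=\Psi(u)$ for some $j$. For this $j$ the limit is nonzero.
\end{proof}

\section{Nef classes on elliptic ruled surfaces}\label{sec:ruled}
\subsection*{Integral blocks}
Let $E=\CC/(\ZZ+\ZZ\tau)$ be any elliptic curve. For $\rho\in\CC^*$ consider the quotient of $\CC\times\PP^1$ by
\[
(z,w)\mapsto(z+1,w),\qquad (z,w)\mapsto(z+\tau,\rho w+1),
\]
with its section $C=\{w=\infty\}$. For $\rho\ne1$ there is a second constant section, and we obtain the surfaces $S_\eta$.

For $\rho=1$ we obtain the Atiyah surface $S$. The form $dz\wedge dw$ shows that $K_S=-2C$. As $S\setminus C$ is biholomorphic to $(\CC^*)^2$, every irreducible curve other than $C$ meets $C$.

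The involution $\iota(z,w)=(-z,-w)$ of $S$ has eight fixed points, all isolated. Each of the four fibers over $E[2]$ contains one fixed point on $C$ and one outside $C$. We call the latter $x_1,\dots,x_4$.

\begin{lemma}\label{lem:adjunction}
Let $\Gamma_1\ne C$ be an irreducible curve on $S$, let $\Gamma=\Gamma_1\cup\iota\Gamma_1$ be reduced, and put $e=\Gamma.C\ge1$. Let $\mu_y$ be the multiplicity of $\Gamma$ at a fixed point $y$. On the blowup of $S$ at a set $I$ of fixed points, let $\tilde\Gamma$ be the strict transform and let $D=f+JC-\sum_{y\in I}b_yE_y$. Then
\begin{equation}\label{eq:key}
2e\,D.\tilde\Gamma\ \ge\ 2e-4+e^2D^2+\sum_{y\in I}(\mu_y-eb_y)^2+\sum_{y\notin I}\mu_y^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat S$ be the blowup at all eight fixed points. The quotient $T=\hat S/\iota$ is smooth, and $\hat S\to T$ is ramified along the exceptional curves. Hence $K_T$ and $K_S$ have the same pullback to $\hat S$.

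The strict transform of $\Gamma$ on $\hat S$ is the pullback of an irreducible curve $B\subset T$, and $K_T.B=-e$. Adjunction gives $B^2\ge e-2$, that is
\[
\Gamma^2-\sum_y\mu_y^2\ge2e-4.
\]
On the other hand, $\tilde\Gamma-eD$ is numerically a multiple of $C$ minus $\sum_{y\in I}(\mu_y-eb_y)E_y$. Squaring gives
\[
2e\,D.\tilde\Gamma=\tilde\Gamma^2+e^2D^2+\sum_{y\in I}(\mu_y-eb_y)^2,
\]
and the claim follows.
\end{proof}

\begin{proposition}\label{prop:atiyah}
\begin{enumerate}
\item Let $b\in\RR^s_{\ge0}$ with $s\le4$. Suppose that $2J\ge|b|^2+1$, or that $J$ and $b$ are integral and $2J\ge|b|^2$. Then $D=f+JC-\sum b_iE_{x_i}$ is nef.
\item Let $m>0$ be an odd integer and $2J=m^2+1$. Let $p\in C$ be a fixed point not on the fiber through $x_1$. Then $D=f+JC-E_p-mE_{x_1}$ is nef.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $D$ is nonnegative on the exceptional curves and on the strict transform of $C$. As the numerical class of $D$ is invariant under $\iota$, it suffices to test the curves $\Gamma$ of Lemma \ref{lem:adjunction}. If $e\ge2$, then \eqref{eq:key} gives $D.\tilde\Gamma\ge0$. So let $e=1$. Then $\Gamma$ meets $C$ in a single point, which must be fixed.

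In case (1) this point is not in $I$, so $2D.\tilde\Gamma\ge D^2-1$. This suffices if $D^2\ge1$. If $D$ is integral, then $D.\tilde\Gamma$ is an integer and at least $-1/2$, hence nonnegative.

In case (2) the class $D$ is integral and $D^2=0$. If $D.\tilde\Gamma<0$, then \eqref{eq:key} forces $\mu_p=1$, and $\Gamma$ contains no fixed points other than $p$ and $x_1$. In particular $\Gamma$ contains no invariant fiber. Away from the fixed points, the intersections of $\Gamma$ with an invariant fiber come in pairs. Using an invariant fiber that contains neither $p$ nor $x_1$, we see that $\Gamma.f$ is even.

Near $p$ the involution is $-1$ in local coordinates, and the smooth invariant curve $\Gamma$ is defined by an odd function. So $\Gamma$ meets the fiber through $p$ with odd multiplicity at $p$. It misses the other fixed point of that fiber. Thus $\Gamma.f$ is odd, a contradiction.
\end{proof}

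Varying $\rho$ in part (1) gives the following.

\begin{corollary}\label{cor:blocks}
A single even positive integer is a block, and so is any pair of odd positive integers. If $b\in\RR^s_{\ge0}$ and $s\le4$, then $((|b|^2+1)/2;b)$ is admissible.\qed
\end{corollary}

\subsection*{Real blocks}
For $\operatorname{Im}\tau_1>0$ and $\tau_2\in\CC$ let
\[
G=\CC^2/\bigl(\ZZ^2+\ZZ(\tau_1,\tau_2)\bigr).
\]
This is a $\CC^*$-bundle over $E=\CC/(\ZZ+\ZZ\tau_1)$. Adding two sections gives a surface $S_\eta$, and every $(E,\eta)$ occurs. Translations of $G$ extend to $S_\eta$ and preserve numerical classes. For $k\ge1$ put
\[
c(u)=\ee\Bigl(\frac{\tau_1u_1^2+2\tau_2u_1u_2}{2k}\Bigr).
\]
Fix integers $j_0\le j_1$. The series
\begin{equation}\label{eq:series}
\sum_{u\in\ZZ^2,\ j_0\le u_2\le j_1}\gamma(u)c(u)\ee(u\cdot z),\qquad \gamma(u_1+k,u_2)=\gamma(u),
\end{equation}
are the sections of a line bundle of class $kf+(j_1-j_0)C$ on $S_\eta$. Indeed, they are the Laurent polynomials in $\ee(z_2)$ with exponents in $[j_0,j_1]$ and holomorphic $1$-periodic coefficients that are multiplied by $\ee(-k\tau_1/2-kz_1)$ under translation by $(\tau_1,\tau_2)$.

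The next lemma is a form of the triangle estimate in \cite{OAI1,Tevelev}.

\begin{lemma}\label{lem:triangle}
Let $T\subset\RR^2$ be a triangle of area $a^2/2$. Suppose that a primitive integral linear form maps $T$ onto an interval of length $a$. Then every nonzero Laurent polynomial with exponents in $T$ has multiplicity at most $a$ at $(1,1)$.
\end{lemma}
\begin{proof}
We may assume that the form is the first coordinate. The length $\ell(x)$ of the vertical slice of $T$ over $x$ has maximum $a$. For $0\le h\le a$, the slices of length at least $h$ lie over an interval of length $a-h$.

Write the polynomial as $\sum_iX^ig_i(Y)$, and let $h$ be the least order of a nonzero $g_i$ at $Y=1$. Every nonzero $g_i$ has order at most $\ell(i)$ there, so $\ell(i)\ge h$. The coefficient of $(Y-1)^h$ is therefore a nonzero Laurent polynomial in $X$ with exponents in an interval of length $a-h$. It vanishes to order at most $a-h$ at $X=1$.
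\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $a\ge1$ and $J=a^2$. For some $s\in(0,1)$, the triangle with vertices $(0,0)$, $(1,0)$, $(\sqrt2J+s,J)$ satisfies the hypothesis of Lemma \ref{lem:triangle}.
\end{lemma}
\begin{proof}
By Dirichlet's theorem there are coprime integers $p,q$ with $1\le p\le a$ and $\delta=|p\sqrt2+q|<1/a$. We have
\[
1\le|2p^2-q^2|\le\delta(2\sqrt2p+\delta)<4p\delta.
\]
Hence $J\delta<a<2a\sqrt{p\delta}\le p+J\delta$, so $s_0=(a-J\delta)/p$ lies in $(0,1)$.

The form $px+qy$ takes the values $0$, $p$ and $ps+J(p\sqrt2+q)$ at the vertices. If $p\sqrt2+q>0$, take $s=s_0$, and the image is $[0,a]$. Otherwise take $s=1-s_0$, and the image is $[p-a,p]$.
\end{proof}

\begin{proposition}\label{prop:pairs}
For every real $a\ge1$ the pair $(a,a)$ is a block.
\end{proposition}
\begin{proof}
As the nef cone is closed, we may assume that $J=a^2$ is rational. Fix $k$ with $kJ/2\in\ZZ$ and integers $\mu_\pm>ka$. By Lemma \ref{lem:criterion} it suffices to rule out the following: for all $\tau_1,\tau_2$ and any two distinct points of $G$, a nonzero series \eqref{eq:series} with $|u_2|\le kJ/2$ has multiplicities at least $\mu_+$ and $\mu_-$ at these points.

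Take $s$ from Lemma \ref{lem:dirichlet}. Write $u/k=(x,y)$ and $\xi=x-\sqrt2y$, and put
\[
\varphi_\pm=\xi^2\pm s\bigl(\xi+(1-s)y/J\bigr).
\]
Choose $\tau_1=it/\pi$ and $\tau_2=-\sqrt2\tau_1$. Then $c(u)$ is $e^{-tk\xi^2}$ times a factor independent of $u_1$, which we absorb into $\gamma$. Let $z_t\in i\RR^2$ be the point with
\[
\ee(u\cdot z_t)=\exp\bigl(-tks(\xi+(1-s)y/J)\bigr)\quad\text{for all }u.
\]
Its first coordinate is $s\tau_1/2$, so $z_t$ and $-z_t$ are distinct in $G$. Centered at these two points, our series becomes
\[
\sum_u\gamma_t(u)e^{-tk\varphi_\pm(u/k)}\ee(u\cdot z).
\]
Apply Lemma \ref{lem:limit} with $\Lambda_0=\ZZ(k,0)$, the constant function $1$ in place of $c$, and the functions $k\varphi_\pm(u/k)$. For one of the two signs we get a nonzero limit with multiplicity greater than $ka$ at $z=0$. As $\varphi_-(v)=\varphi_+(-v)$, we may assume that this sign is $+$.

If $u=kv$ occurs in the limit, then $\varphi_+(v)\le\varphi_-(v)$ and $\varphi_+(v)\le\varphi_-(v+(1,0))$. Together with $|y|\le J/2$, these inequalities say that $v$ lies in
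\[
T=\bigl\{\,sy/J-\tfrac12\le\xi\le-(1-s)y/J,\quad |y|\le J/2\,\bigr\}.
\]
This is a translate of the triangle in Lemma \ref{lem:dirichlet}. So the limit is a Laurent polynomial with exponents in $kT$, which contradicts Lemma \ref{lem:triangle}.
\end{proof}

\section{Cones of blown-up abelian and K3 surfaces}\label{sec:cones}
\subsection*{Abelian and Kummer surfaces}
An abelian surface degenerates to a cycle of elliptic ruled surfaces. We place one block on each of them.

\begin{proposition}\label{prop:abelian}
Let $b=(b^1,\dots,b^s)$ be a concatenation of blocks with $|b|^2=2n$. Then $L(b)$ is nef on a very general abelian surface $(A,L)$ of type $(1,n)$.
\end{proposition}
\begin{proof}
Put $J_j=|b^j|^2/2$, so that $\sum J_j=n$. Choose $\tau_1,\tau_2$ and points $x_{ji}\in\CC^2$, distinct in $G$ for each $j$, such that all the classes
\[
D_j=f+J_jC-\sum_ib^j_iE_{x_{ji}}
\]
are nef. Choose intervals $I_j=[c_j-J_j/2,c_j+J_j/2]$ that tile $\RR/n\ZZ$.

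Let $\Lambda=\ZZ\oplus n\ZZ$ and, for large $t$,
\[
\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&it/\pi\end{pmatrix},\qquad A_t=\CC^2/(\ZZ^2+\tau\Lambda).
\]
This surface carries a symmetric line bundle $L$ of type $(1,n)$, and the sections of $L^k$ are the theta series
\[
\sum_{u\in\ZZ^2}\gamma(u)c(u)e^{-tu_2^2/k}\ee(u\cdot z),\qquad\gamma\text{ periodic under }k\Lambda.
\]
The points $x_{ji}(t)=x_{ji}-(0,itc_j/\pi)$ are distinct in $A_t$ for large $t$.

Fix $k$ and integers $\mu_{ji}>kb^j_i$. We claim that for arbitrarily large $t$ there is no section of type $(k,\mu)$ at these points. By Lemma \ref{lem:criterion} this proves the proposition.

Suppose that there is such a section for all large $t$. After translation by $-(0,itc_j/\pi)$ and multiplication by a constant, it becomes
\[
\sum_u\gamma_t(u)c(u)e^{-t\varphi_j(u)}\ee(u\cdot z),\qquad \varphi_j(u)=k\bigl((u_2/k-c_j)^2-J_j^2/4\bigr).
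\]
Apply Lemma \ref{lem:limit} with $\Lambda_0=k\Lambda$. We have $\varphi_j(u)\le0$ exactly when $u_2\in kI_j$. Since the intervals cover the circle, $\Psi\le0$. So for some $j$ the limit is a nonzero series \eqref{eq:series} with $u_2\in kI_j$ and multiplicity at least $\mu_{ji}$ at each $x_{ji}$.

Its divisor has class $kf+lC$ with $l\le kJ_j$. Intersecting with the nef class $D_j$ gives
\[
\sum_ib^j_i\mu_{ji}\le kJ_j+l\le k|b^j|^2,
\]
which contradicts $\mu_{ji}>kb_i^j$.
\end{proof}

\begin{proposition}\label{prop:kummer}
Let $a_1,a_2\in\{0\}\cup[1,\infty)$, and let $b$ be a possibly empty concatenation of blocks. Suppose that $n=a_1^2+a_2^2+|b|^2$ is a positive integer. Then $H(2a_1,2a_2,2b)$ is nef on a very general K3 surface of degree $4n$.
\end{proposition}
\begin{proof}
We use the previous construction with the blocks $(a_1,a_1)$, $(a_2,a_2)$ and two copies of each block in $b$, omitting zero entries. We arrange that the weighted configuration in $A_t$ is invariant under $-1$:
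\begin{itemize}
\item For $(a_1,a_1)$, center the interval at $0$ and take the points $x,-x$.
\item For $(a_2,a_2)$, center it at $n/2$ and take the points $x',-x'-(n\tau_2,0)$.
\item For the two copies of a block in $b$, take opposite intervals and opposite points.
\end{itemize}
In the second case the resulting points of $A_t$ are opposite because $(n\tau_2,itn/\pi)$ is a period. Nefness for two points of $G$ depends only on their difference. So for very general choices all the classes $D_j$ are nef, and the claim in the previous proof applies.

Let $X_t$ be the Kummer surface of $A_t$. The bundle $L^{2}=L\otimes(-1)^*L$ descends to a nef line bundle $H$ on $X_t$ of degree $4n$. It is primitive, because the natural embedding $H^2(A_t,\ZZ)(2)\hookrightarrow H^2(X_t,\ZZ)$ is primitive and sends $L$ to $H$, see \cite[Ch.\ 14.3]{Huybrechts}.

Our pairs of opposite points give distinct points of $X_t$ outside the exceptional curves. A section of $H^k$ with multiplicities greater than $k(2a_1,2a_2,2b)$ there pulls back to a section of $L^{2k}$ with the same multiplicities at both preimages. For suitable $t$ the claim excludes this. We conclude by Lemma \ref{lem:criterion}.
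\end{proof}

\subsection*{Rational surfaces}
To reach odd multiplicities and all degrees, we glue two rational surfaces. Let $R$ be the blowup of $\PP^2$ at nine very general points. Let $C\subset R$ be the anticanonical curve and $\sigma$ the last exceptional curve. Put
\[
L_a=\sigma+aC,\qquad L_a^2=2a-1,\quad L_a.C=1,\quad L_a.\sigma=a-1.
\]
This class is nef for $a\ge1$. It is ample for $a>1$, since $C$ meets every other curve on $R$.

\begin{proposition}\label{prop:rational}
\begin{enumerate}
\item If $m>0$ is an odd integer and $2a=m^2+1$, then $L_a(m)$ is nef.
\item If $L_a(m)$ is nef for a vector $m$ and $(J;b)$ is admissible, then $L_{a+J}(m,b)$ is nef.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $V$ be a del Pezzo surface of degree one with a smooth anticanonical curve $E$. Take the Atiyah surface $S$ over $E$, with $p$ and $x_1$ as in Proposition \ref{prop:atiyah}(2). Blow up $p$ and contract the strict transform $f'=f-E_p$ of its fiber.

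We obtain a ruled surface $P$ on which the image $C_\infty$ of the section $C\subset S$ has square $-1$. Hence $P=\PP(\oO\oplus N)$ with $\deg N=1$. All line bundles of degree one on $E$ are translates of each other, so $P$ is the projective completion of the normal bundle of $E\subset V$. The images of $f'$ and $x_1$ are distinct points outside $C_\infty$.

The zero section $C_0\equiv C_\infty+f$ pulls back to $C-E_p+f$. Therefore
\[
aC_0-(a-1)f'-mE_{x_1}\equiv f+aC-E_p-mE_{x_1},
\]
which is nef by Proposition \ref{prop:atiyah}(2). By Lemma \ref{lem:cone} with $D=0$, the class $(-aK_V)(a-1,m)$ is nef. If we regard the first of its two points as the ninth point in the plane, this is the class $L_a(m)$.

(2) The curve $C\subset R$ and its normal bundle form a very general pair $(E,\eta)$. Apply Lemma \ref{lem:cone} to the blowup of $R$ and $D=L_a(m)$, which has $D.C=1$.
\end{proof}

\subsection*{K3 surfaces of arbitrary degree}
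Choose two such surfaces $R_1,R_2$ with the same curve $C$ and inverse normal bundles. Nine-tuples on a fixed plane cubic with a fixed sum form an irreducible variety. So such pairs form an irreducible family dominating both factors, and we may take both surfaces very general.

Let $a_1,a_2\ge1$ be integers. Both $L_{a_1}$ and $L_{a_2}$ have degree one on $C$. After composing the gluing with a translation, they define a line bundle $H_0$ on $X_0=R_1\cup_CR_2$ with
\[
H_0^2=2a_1+2a_2-2.
\]

\begin{lemma}\label{lem:smoothing}
There is a proper flat deformation $(X_t,H_t)$ of $(X_0,H_0)$ over a disc such that, for $t\ne0$, the surface $X_t$ is a K3 surface, $H_t$ is primitive and $h^2(H_t)=0$.
\end{lemma}
\begin{proof}
Since the normal bundles are inverse, $X_0$ is a $d$-semistable K3 surface of type II. By Friedman \cite[Thm.\ 5.10]{Friedman}, its versal deformation has a smooth $20$-dimensional component $B$ with the following properties. The $d$-semistable locally trivial deformations form a smooth divisor $B_0\subset B$, and all other fibers are smooth K3 surfaces.

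All fibers have $h^1(\oO)=0$ and $h^2(\oO)=1$. By the exponential sequence, the locus over which $H_0$ extends is the zero set of one holomorphic function on $B$. Changing the gluing by a small nonzero translation keeps us in $B_0$, but the two bundles of degree one no longer match. So this zero set is a hypersurface that does not contain $B_0$. It therefore contains the image of a disc meeting $B_0$ only at the origin.

The normal bundle of $C$ is topologically trivial. So the cycle $C$ can be pushed into $R_1\setminus C$, and from there into $X_t$. The bundle $H_t$ has degree one on this cycle, hence is primitive. Finally $h^2(H_t)=h^0(-H_t)\le h^0(-H_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nef class has nonnegative square. For the converse, delete the zero entries of $m$ and append entries equal to $1$ until $|m|^2=d$. As $d$ is even, the number of odd entries is then even. By Corollary \ref{cor:blocks}, after reordering, $m$ is a concatenation of blocks. For abelian surfaces we conclude by Proposition \ref{prop:abelian}.

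Let $X$ be a K3 surface, and suppose first that all $m_i$ are even. After removing at most one odd entry, $m/2$ splits into blocks. Use the removed entry, if any, as $a_1$ in Proposition \ref{prop:kummer}, which gives the claim.

Otherwise we may assume that $m_1$ and $m_r$ are odd, with $r\ge2$. The remaining entries split into blocks. Define integers $a_1,a_2$ by
\[
2a_1-1=m_1^2+\dots+m_{r-1}^2,\qquad 2a_2-1=m_r^2,
\]
so that $H_0^2=d$. Choose very general points $x_1,\dots,x_{r-1}\in R_1$ and $x_r\in R_2$. By Proposition \ref{prop:rational}, the classes $L_{a_1}(m_1,\dots,m_{r-1})$ and $L_{a_2}(m_r)$ are nef of square zero.

Let $\mu_i>km_i$ for all $i$. A section of type $(k,\mu)$ on $X_0$ would be nonzero on one of the components. Intersecting its divisor with the nef class of that component gives $\sum m_i\mu_i\le k\sum m_i^2$, where the sums run over the points on that component. This is impossible.

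Extend the points to disjoint sections of the family in Lemma \ref{lem:smoothing}. By semicontinuity, $X_t$ has no section of type $(k,\mu)$ for small $t$. Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For (2) and (3), scale $m$ up until $|m|^2=d$ and apply Propositions \ref{prop:pairs}, \ref{prop:abelian} and \ref{prop:kummer}.

For (1), split $m$ into $\lceil r/4\rceil$ groups of at most four entries. Starting from the nef class $L_1$, Corollary \ref{cor:blocks} and Proposition \ref{prop:rational}(2) show that $L_a(m)$ is nef for
\[
a=1+\tfrac12\bigl(|m|^2+\lceil r/4\rceil\bigr).
\]
Put $a_1=d/2-1$ and $a_2=2$. By assumption $a_1\ge a>1$. So $H_0$ is ample of degree $d$. With all points on $R_1$, the class $H_0-\sum m_iE_i$ is nef on the blowup of $X_0$, because $C$ is nef on $R_1$.

The class $H_0-\delta\sum E_i$ is ample for small $\delta>0$. Hence there are rational vectors $m'$ arbitrarily close to $m$ for which $H_0-\sum m_i'E_i$ is ample. For each of them, this class and $H_0$ stay ample on nearby fibers of the family in Lemma \ref{lem:smoothing}. Thus $H(m')$ is ample on the very general K3 surface of degree $d$, and $H(m)$ is nef as a limit.
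\end{proof}

\section{Examples and a question of Galati--Knutsen}\label{sec:examples}
\subsection*{Examples at very general points}
Let $(X,H)$ be as in Theorem \ref{thm:main}.

\begin{example}
For a vector $w$ of positive integers, the weighted Seshadri constant $\varepsilon(H;w)=\sup\{t\mid H(tw)\text{ is nef}\}$ satisfies
\[
\Bigl\lfloor\sqrt{d/|w|^2}\Bigr\rfloor\le\varepsilon(H;w)\le\sqrt{d/|w|^2}.
\]
For instance, on a very general K3 surface of degree $30$, every curve in $|kH|$ with multiplicities $\mu_1,\dots,\mu_4$ at four very general points satisfies $\mu_1+2\mu_2+3\mu_3+4\mu_4\le30k$, and the constant $30$ is optimal.
\end{example}

\begin{example}
Let $X$ be a K3 surface with $4\mid d$ and $d\ge12$. The boundary of the nef cone of its blowup at two very general points contains the cone over the circular arc
\[
\{H-m_1E_1-m_2E_2\mid m_1^2+m_2^2=d,\ m_1,m_2\ge2\}.
\]
For even $r<d/4$ one obtains in the same way an open piece of a sphere of dimension $r/2$.
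\end{example}

\begin{example}
Let $m_i\ge1$ be integers with $|m|^2<d$. Then $H(m)$ is nef and big, and the canonical class of the blowup is $\sum E_i$. By Kawamata--Viehweg vanishing, very general points of multiplicities $km_i-1$ impose independent conditions on $|kH|$, for every $k\ge1$.
\end{example}

\subsection*{The degrees $14$ and $24$}
\begin{proof}[Proof of Theorem \ref{thm:global}(1)]
Let $(d,m)$ be $(14,4)$ or $(24,5)$. The bundle $\mathcal P$ of $(m-1)$-jets of $H$ has rank $N=m(m+1)/2$, and in both cases $h^0(H)=d/2+2=N-1$.

Suppose that the evaluation map $H^0(H)\otimes\oO_X\to\mathcal P$ is injective on every fiber. Then its cokernel is a line bundle, so $c_2(\mathcal P)=0$. But $\mathcal P$ has a filtration with quotients $\operatorname{Sym}^j\Omega_X\otimes H$ for $0\le j<m$, so
\[
c_2(\mathcal P)=\binom N2d+24\sum_{j=0}^{m-1}\binom{j+2}3>0.
\]
Hence some curve in $|H|$ has a point of multiplicity at least $m$. It is irreducible because $\Pic X=\ZZ H$, and $\varepsilon(H)\le d/m$.

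Conversely, let an irreducible curve in $|kH|$ have a point of multiplicity $\mu$. Adjunction gives $\mu(\mu-1)\le k^2d+2$. If $\mu\ge km+1$, then $k^2m^2+km\le k^2d+2$, which is false since $d<m^2$ and $m\ge4$. So $\mu\le km$ and $\varepsilon(H)=d/m$.
\end{proof}

Thus the coincidence observed by Baltes \cite{Baltes} between $\varepsilon(H)$ and a wall of the movable cone of $X^{[3]}$ holds in these two degrees as well.

\section{A new bound on Seshadri constants}\label{sec:bounds}
We use the following inequality of Miyaoka \cite[Thm.\ 1.3]{Miyaoka}, which was applied to negative curves by Ciliberto--Roulleau \cite{CR}. Let $\Gamma$ be an irreducible curve of geometric genus $g$ on a smooth projective surface of nonnegative Kodaira dimension with canonical class $K$. Then for all $\alpha\in[0,1]$
\[
\frac{\alpha^2}2\bigl(\Gamma^2+3K.\Gamma-6g+6\bigr)-2\alpha\bigl(K.\Gamma-3g+3\bigr)+3c_2-K^2\ge0.
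\]

\begin{proof}[Proof of Theorem \ref{thm:global}(2)]
It suffices to consider an irreducible curve in $|kH|$ with a point of multiplicity $\mu>k\sqrt d$. Let $\Gamma$ be its strict transform on the blowup of this point, and put $\nu=-\Gamma^2=\mu^2-k^2d$. We have $K.\Gamma=\mu$ and $3c_2-K^2=76$. Adjunction gives $2g-2\le\mu-\nu$, and in particular $\nu\le\mu+2$. The left side of Miyaoka's inequality is nondecreasing in $g$, so
\[
\alpha^2\nu-\alpha(3\nu-\mu)+76\ge0.
\]
We claim that $\nu\le\mu/3+6\sqrt\mu$. For $1\le\mu\le64$ this follows from $\nu\le\mu+2$. For $\mu\ge64$ take $\alpha=8/\sqrt\mu$, which gives
\[
3\nu\le\mu+\frac{8(\mu+2)}{\sqrt\mu}+\frac{19}2\sqrt\mu\le\mu+18\sqrt\mu.
\]
Therefore
\[
\sqrt d-\frac{kd}\mu=\frac{\nu\sqrt d}{\mu(\mu+k\sqrt d)}\le\frac\nu{2k\mu}\le\frac16+\frac3{\sqrt\mu}\le\frac16+3d^{-1/4}.\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}
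Theorem \ref{thm:main} treats integral classes in which $H$ has coefficient one. Extending it to all classes $kH-\sum m_iE_i$ on K3 surfaces amounts to the following.

\begin{question*}
Are the exceptional curves the only negative curves on the blowup of a very general polarized K3 surface at very general points?
\end{question*}

For abelian surfaces the answer is no, because of Bauer's submaximal curves \cite{Bauer}. So there the integrality assumption in Theorem \ref{thm:main} cannot be dropped.

The count of jets used in Section \ref{sec:examples} produces a submaximal curve in $|H|$ only for $d\in\{2,6,8,14,24\}$. These are exactly the non-square degrees in which $\varepsilon(H)$ is now known to match a wall for $X^{[3]}$.

\begin{question*}
Is $\varepsilon(H)=\sqrt d$ for a very general K3 surface of any other degree?
\end{question*}

\end{document}
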